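\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\msg}{\mathbf{m}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Read}{Read}

\title{For-all Sparse Recovery in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In for-all $\ell_1/\ell_1$ sparse recovery, one matrix $\Phi$ must allow every $\x\in\mathbb R^N$ to be reconstructed from $\Phi\x$ with $\ell_1$ error at most $1+\epsilon$ times that of the best $k$-term approximation. Gilbert, Li, Porat and Strauss achieved this with $O(\epsilon^{-2}k\log N)$ measurements and decoding time $k^{1+\beta}\poly(\log N,1/\epsilon)$, under restrictions on $k$ and $\epsilon$. Li and Nakos lifted the restriction on $\epsilon$, with a runtime cubic in $k$.

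We give a decoder that runs in time $\epsilon^{-2}k\poly(\log N)$. It uses $O(\epsilon^{-2}k\log(N/k))$ measurements when $\epsilon\le(\log\log k)^{-2}$, and a factor $O(1+\sqrt\epsilon\log\log k)$ more in general. Alternatively, for all $k$ and $\epsilon$ and any constant $\beta>0$, we obtain $O(\epsilon^{-2}k\log(N/k))$ measurements and time $\epsilon^{-2}k^{1+\beta}\poly(\log N)$. Both systems tolerate arbitrary post-measurement noise. The main new tool is a lossless expander whose hash functions are arranged in binary trees, so that a long hash value can be found by repeated doubling instead of exhaustive search.
\end{abstract}

\section{Introduction}

A sparse recovery system observes a vector $\x\in\mathbb R^N$ through a few linear measurements $\Phi\x$ and reconstructs its large entries. Let $\x_{[k]}$ retain the $k$ entries of $\x$ of largest magnitude, and put $\sigma_k(\x)=\|\x-\x_{[k]}\|_1$. The for-all $\ell_1/\ell_1$ problem asks for one matrix and one decoder whose output satisfies
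\[
\|\widehat\x-\x\|_1\le(1+\epsilon)\,\sigma_k(\x)\qquad\text{for every }\x .
\]
The best known number of measurements is $O(\epsilon^{-2}k\log(N/k))$ \cite{IR08}, and this is optimal for constant $\epsilon$ (see \cite{NNW12}). One would like to attain it with a decoder that takes little longer than reading the measurements. Throughout, $\tO$ hides a fixed power of $\log N$.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
Paper & Measurements & Decoding time & Restrictions\\
\hline
\cite{IR08} & $\epsilon^{-2}k\log(N/k)$ & at least $N$ & \\
\cite{PS12} & $\epsilon^{-3}k\log(N/k)$ & $\epsilon^{-3}k(N/k)^{\beta}$ & \\
\cite{GLPS17} & $\epsilon^{-2}k\log N$ & $k^{1+\beta}\poly(\log N,1/\epsilon)$ & $k\le N^{1-\alpha}$, $\epsilon=O\big((\frac{\log k}{\log N})^{\gamma}\big)$\\
\cite{LN18} & $\epsilon^{-2}k\log N$ & $k^{3}\poly(\log N,1/\epsilon)$ & \\
\hline
This paper & $\epsilon^{-2}k\log(N/k)$ & $\tO(\epsilon^{-2}k^{1+\beta})$ & \\
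This paper & $\epsilon^{-2}k\log(N/k)$ & $\tO(\epsilon^{-2}k)$ & $\epsilon=O((\log\log k)^{-2})$\\
This paper & $(1+\sqrt\epsilon\log\log k)\,\epsilon^{-2}k\log(N/k)$ & $\tO(\epsilon^{-2}k)$ & \\
\hline
\end{tabular}
\caption{For-all $\ell_1/\ell_1$ recovery with factor $1+\epsilon$. Here $\alpha,\beta,\gamma$ are arbitrary positive constants, and constant factors are omitted.}
\label{tab}
\end{table}

\paragraph{Related work.}
Table~\ref{tab} lists the closest results. Porat and Strauss \cite{PS12} first combined $O(k\log(N/k))$ measurements, for constant $\epsilon$, with sublinear time. Gilbert, Li, Porat and Strauss \cite{GLPS17}, whose paper is our starting point, brought the dependence of the runtime on $N$ down to polylogarithmic. They asked whether their restriction on $\epsilon$ can be removed, and they left the analysis of noisy measurements open. Li and Nakos \cite{LN18} removed the restriction by using the clustering algorithm of Larsen, Nelson, Nguyen and Thorup \cite{LNNT16}, at the cost of a runtime of order $k^3$.

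To our knowledge, earlier decoders with runtime $\tO(k)$ require $k\le\poly(\log N)$ \cite{GLPS17} or lose logarithmic factors in the number of measurements \cite{GSTV06,BGIKS08,CI16}. Cheraghchi and Nakos \cite{CN20} avoid such losses for group testing and for listing the heavy hitters of a nonnegative vector, where entries cannot cancel.

\paragraph{Our results.}
We prove a trade-off governed by an integer $r$. The number of measurements grows linearly in $r$, while the excess in the exponent of the runtime falls exponentially.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le k\le N$, let $0<\epsilon\le1$, and let $r\ge1$ be an integer. There are an $m\times N$ matrix $\Phi$ with columns of unit $\ell_1$ norm and
\[
m=O\big((1+r\sqrt\epsilon)\,\epsilon^{-2}k\log(2N/k)\big),
\]
and a decoder with the following property. For all $\x\in\mathbb R^N$ and $\nu\in\mathbb R^m$, given $\Phi\x+\nu$, it returns in time $\tO(\epsilon^{-2}k^{1+2^{-r}})$ a $k$-sparse vector $\widehat\x$ with
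\[
\|\widehat\x-\x\|_1\le(1+\epsilon)\,\sigma_k(\x)+O(\|\nu\|_1).
\]
All hidden constants are absolute. The matrix has a description of $\tO(k/\epsilon)$ bits, and the decoder uses no other precomputed data.
\end{theorem}

Taking $r=\lceil\log(1/\beta)\rceil$ for $\beta<1$ gives the first of our rows in Table~\ref{tab}. It contains the main theorem of \cite{GLPS17} and the $\ell_1/\ell_1$ theorem of \cite{LN18}. Taking $r=\lceil\log\log4k\rceil$ gives the other two rows. One case is not settled: when $\epsilon\gg(\log\log k)^{-2}$, we obtain the best measurement bound or nearly linear time, but not both at once. As in \cite{GLPS17}, the matrix is found by the probabilistic method.

\paragraph{Overview of Techniques.}
In \cite{GLPS17}, an index is hashed to several names, and each name carries pointers to other names of the same index. A pointer takes $\Omega(\log k)$ bits. This is affordable only if there are few names, each drawn from a range of size $k^{1+\beta}$, and the decoder searches that range exhaustively.

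We keep the long names but avoid the search. Each long name sits at the root of a binary tree. A node with $t$ leaves has a name of $\log B+2(t-1)$ bits, where $B$ is the number of buckets. This name is obtained by permuting the parent's name and dropping $2t$ bits. The names at the leaves are the buckets in which the index is measured. A collision at a node spoils all its $t$ leaves, but has probability exponentially small in $t$, so the leaves still define a lossless expander of optimal degree.

\paragraph{Encoding and Decoding details.}
The bits dropped at a node are protected by an error-correcting code and spread over the leaves below it. A decoder that knows a node's name can locate these leaves, read the dropped bits and compute the parent's name. If few leaves are corrupted, there is a path from the root along which every subtree has a small fraction of corrupted leaves. The decoder guesses a name about $r$ levels below the root and climbs this path.

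Each leaf thus carries $O(r)$ bits, which multiplies the number of measurements by $r$. For small $\epsilon$ we win this factor back. The rows that carry the extra bits are given random signs, so that they also average out noise, and this permits a smaller expander.

\paragraph{Our contributions.}
The tree hashing scheme with its decoder is new, as is the way its overhead is absorbed. The other ingredients are borrowed.
\begin{itemize}
\item The use of two rows per message bit, the pointers along a regular expander, and the breadth-first search are from \cite{GLPS17}. Decoding the pointers by clustering is from \cite{LNNT16,LN18}.
\item Recursion trees over the bits of an index appear in \cite{NPR12}, where the lists of the children are combined. In our trees a single child determines its parent. Placing one block code at each dyadic scale recalls the tree codes of Evans, Klugerman and Schulman \cite{EKS}.
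\item The toplevel iteration follows Sparse Matching Pursuit \cite{BIR08}. It is preceded by a rough pass, as in \cite{GSTV07}, that halves the sparsity as in \cite{GSTV06,PS12}. Random signs are used as in \cite{CCF02}, and batch evaluation of polynomial hash functions as in \cite{CN20}.
\end{itemize}

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} defines tree hashing and states our identification theorem. Section~\ref{sec:weak} derives a weak recovery system from that theorem, and Section~\ref{sec:id} proves it. Section~\ref{sec:top} proves Theorem~\ref{thm:main}. Section~\ref{sec:disc} gives an application and open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-2 logarithm. Arithmetic and comparisons on reals and on $O(\log N)$-bit words have unit cost, and sparse vectors are stored as lists. Ties in $\x_{[k]}$ are broken by index, and $\x_{[k]}=\x$ if $k\ge N$. We use the norm $\|\x\|_{(k)}=\|\x_{[k]}\|_1$. For $\tau\in(0,\infty]$ we also use the \emph{clipped mass}
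\[
\cl_\tau(\x)=\sum_i\min(|\x_i|,\tau),
\]
which is subadditive and equals $\|\x\|_1$ when $\tau=\infty$.

Fix a family of good binary codes, for example from \cite{Spi96}. It provides absolute constants $c_0\in\mathbb N$ and $\delta>0$ and, for every $t$, a map $\Enc:\{0,1\}^t\to\{0,1\}^{c_0t}$ that can be computed, and decoded from a $\delta$ fraction of errors, in time $\poly(t)$. On other inputs the decoder returns an arbitrary message.

\subsection{Expander graphs}

For each $\gamma>0$ there are constants $\Delta$ and $p_0$ such that, for all $p\ge p_0$, some simple $\Delta$-regular graph $H$ on $p$ vertices has all nontrivial eigenvalues at most $\gamma\Delta$ in absolute value \cite{Fri08}. By the expander mixing lemma, the number $E(A,A')$ of adjacent ordered pairs in $A\times A'$ satisfies
\begin{equation}\label{eq:mix}
\big|E(A,A')-\Delta|A||A'|/p\big|\le\gamma\Delta\sqrt{|A||A'|}.
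\end{equation}

In any graph, let $\vol(A)$ be the sum of the degrees of the vertices in $A$. A vertex set $W$ is a \emph{$\zeta$-spectral cluster} if at most $\zeta\vol(W)$ edges leave it and every $A\subseteq W$ satisfies
\[
E(A,W\setminus A)\ge\big(\phi(1-\phi)-\zeta\big)\vol(W),\qquad\text{where }\phi=\vol(A)/\vol(W).
\]

\begin{theorem}[{\cite[Theorem 1]{LNNT16}}]\label{thm:cluster}
Given $\zeta\le1/2000000$ and a graph, one can find in polynomial time a family of disjoint vertex sets such that, for every $\zeta$-spectral cluster $W$, some member $U$ has $\vol(W\setminus U)\le3\zeta\vol(W)$ and $\vol(U\setminus W)\le2250000\,\zeta\vol(W)$.
\end{theorem}

\subsection{Hashing schemes}

One output bit of a random polynomial of degree less than $\kappa$ over $\mathbb F_{2^b}$ gives $\kappa$-wise independent uniform bits. For $b=O(\log N)$ and $\kappa\le N^{O(1)}$, it can be evaluated at $Q$ points in time $\tO(Q+\kappa)$ \cite[Chapter 10]{GG13}. All functions of limited independence below are of this form.

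\begin{definition}[butterfly]
A \emph{$\kappa$-wise random butterfly} is a permutation of $\{0,1\}^b$ composed of layers $l=1,\dots,b$. Layer $l$ adds to the $l$-th bit, modulo 2, a function $f_l$ of the other $b-1$ bits. The functions $f_l$ are independent of one another, and each has $\kappa$-wise independent uniform values.
\end{definition}

Each layer is an involution. Hence both a butterfly and its inverse can be evaluated at $Q$ points in time $\tO(Q+\kappa)$.

\begin{definition}[tree hashing scheme]
Let $B$ and $\lambda$ be powers of two, and let $d$ be a multiple of $\lambda$. Take $d/\lambda$ complete binary trees with $\lambda$ leaves each, and number all the leaves $1,\dots,d$. For a node $v$ with $t_v$ leaves in its subtree, put $b_v=\log B+2(t_v-1)$.

Each $i\in[N]$ has a \emph{name} $\alpha_v(i)\in\{0,1\}^{b_v}$ at each node, defined from the top down. Write $i$ as a string of $\max\{\lceil\log N\rceil,\log B+2(\lambda-1)\}$ bits, and regard this string as its name at the parent of every root. Each node $v$ has an independent $3k$-wise random butterfly $\pi_v$ on the names of its parent, and we split
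\[
\pi_v\big(\alpha_{\mathrm{parent}(v)}(i)\big)=\big(\alpha_v(i),\msg_v(i)\big).
\]
For a leaf $j$, we view $h_j=\alpha_j$ as a map $[N]\to[B]$.
\end{definition}

The \emph{remainder} $\msg_v(i)$ has $2t_v$ bits unless $v$ is a root.

\subsection{Bipartite expanders and hashing schemes}

Maps $h_1,\dots,h_d:[N]\to[B]$ define a bipartite graph in which $i$ is joined to the $d$ \emph{buckets} $(j,h_j(i))$. Let $\Gamma(S)$ be the set of buckets adjacent to $S$. The property we need is
\begin{equation}\label{eq:exp}
|\Gamma(S)|\ge(1-\eta)d|S|\qquad\text{whenever }|S|\le3k.
\end{equation}

\begin{lemma}[expanding property]\label{lem:exp}
Let $1\le k\le N$, $0<\eta\le1$ and $n=\lceil\ln(eN/k)\rceil$. If $B\ge33k/\eta$, $d\ge6n/\eta$ and $\lambda\le n$, then tree hashing satisfies \eqref{eq:exp} with probability at least $5/6$.
\end{lemma}

The proof is in the Appendix. In Section~\ref{sec:id} we attach a short label to each edge of this graph and prove the following.

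\begin{theorem}[Identification]\label{thm:id}
There is an absolute constant $\delta_1>0$ for which the following holds. Let $1\le k\le N$, $N^{-O(1)}\le\eta\le1$, and let $r=O(\log N)$ be a positive integer. There are $B=\Theta(k/\eta)$, $d=\Theta(\eta^{-1}\log(2N/k))$, maps $h_j:[N]\to[B]$ and labels $\ell_j:[N]\to\{0,1\}^{O(r)}$, for $j\in[d]$, such that:
\begin{enumerate}
\item[(a)] The maps $h_j$ satisfy \eqref{eq:exp}.
\item[(b)] Given arbitrary tables $T_1,\dots,T_d$ assigning a label to each element of $[B]$, one can compute in time $\tO(dB^{1+2^{-r}})$ a list of $\tO(B^{1+2^{-r}})$ indices. The list contains every $i$ such that $T_j(h_j(i))\ne\ell_j(i)$ for at most $\delta_1d$ values of $j$.
\item[(c)] The maps and labels are described by $\tO(kd)$ bits, and all of them can be evaluated at $Q$ indices in total time $\tO((Q+k)d)$.
\end{enumerate}
\end{theorem}

\section{Weak Recovery System}\label{sec:weak}

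Unlike the weak systems of \cite{PS12,GLPS17}, ours controls the total error on any $k$ coordinates. This will let the toplevel system reuse one matrix in every iteration.

\begin{definition}[Weak recovery system]
A \emph{$(k,\epsilon)$-weak system} is a matrix $\Phi$ with columns of unit $\ell_1$ norm, together with an algorithm that, for all $\x$ and $\nu$, maps $\Phi\x+\nu$ to a vector $\x'$ with
\[
\|\x-\x'\|_{(k)}\le\epsilon\|\x\|_1+C\|\nu\|_1 .
\]
Here $C$ is an absolute constant.
\end{definition}

\begin{theorem}[Weak Recovery]\label{thm:weak}
For $k,N,\epsilon,r$ as in Theorem~\ref{thm:main}, there is a $(k,\epsilon)$-weak system with the number of rows, runtime and description length stated there. Its matrix can be applied to a $Q$-sparse vector in time $\tO((Q+k)/\epsilon)$.
\end{theorem}

We build it from two instances of the following \emph{basic matrix} with parameters $(k,\eta)$. Put $\delta_2=\min(\delta\delta_1,1/2)$ and assume $\eta\le\delta_2/2$. Take the maps of Theorem~\ref{thm:id}, and let $c_j(i)=\Enc(\ell_j(i))\in\{0,1\}^w$, with the labels padded so that $r\le w=O(r)$. Choose signs $\chi_{j,a}(i)\in\{\pm1\}$, all equal to $1$ unless stated otherwise. Rows are indexed by $(j,b,a,u)\in[d]\times[B]\times[w]\times\{0,1\}$, and
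\[
\Phi_{(j,b,a,u),i}=
\begin{cases}
\chi_{j,a}(i)/(dw)&\text{if }b=h_j(i)\text{ and }u=c_j(i)_a,\\
0&\text{otherwise.}
\end{cases}
\]
The columns $\Phi_i$ have unit $\ell_1$ norm, and the number of rows is
\begin{equation}\label{eq:rows}
2Bdw=O\big(r\eta^{-2}k\log(2N/k)\big).
\end{equation}
A subscript $\Gamma(U)$ restricts a measurement vector to the rows with $(j,b)\in\Gamma(U)$.

\begin{algo}[Estimation from $\y=\Phi\x+\nu$]\label{alg:est}\leavevmode
\begin{enumerate}
\item For each bucket $(j,b)$, form the word whose $a$-th bit is a value $u$ maximizing $|\y_{j,b,a,u}|$. Decode it to a label $T_j(b)$.
\item Compute the list $I$ of Theorem~\ref{thm:id}(b).
\item For $i\in I$, let $\x'_i$ be a median over $(j,a)$ of $dw\,\chi_{j,a}(i)\,\y_{j,h_j(i),a,c_j(i)_a}$. For $i\notin I$, let $\x'_i=0$.
\end{enumerate}
\end{algo}

This takes time $\tO(dB^{1+2^{-r}})$, apart from evaluating the signs. We analyze the error $\e=\x-\x'$ in three lemmas.

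\begin{lemma}[Estimation error]\label{lem:err}
For any signs, any $\tau\in(0,\infty]$ and any $U\subseteq[N]$ with $|U|\le3k$,
\[
\tfrac{\delta_2}{2}\cl_\tau(\e_U)\le\eta\cl_\tau(\x_U)+\cl_{\tau/(dw)}\big((\Phi\x_{U^c})_{\Gamma(U)}\big)+\|\nu\|_1 .
\]
\end{lemma}

\begin{proof}
Define the interference met by $i$ at $(j,a)$ as
\[
Z_i(j,a)=dw\sum_{u\in\{0,1\}}\big|(\y-\x_i\Phi_i)_{j,h_j(i),a,u}\big| .
\]
We claim that $Z_i(j,a)\ge|\e_i|$ for at least $\delta_2dw$ pairs $(j,a)$. If $i\in I$, at least half the numbers in Step~3 are as far from $\x_i$ as their median is, and the claim follows. If $i\notin I$, then $\e_i=\x_i$ and more than $\delta_1d$ labels of $i$ were decoded wrongly. Each of these had more than $\delta w$ wrong bits in Step~1, and a bit can be wrong only if $Z_i(j,a)\ge|\x_i|$. This proves the claim.

Write $\bar x_i=\min(|\x_i|,\tau)$ and $\bar e_i=\min(|\e_i|,\tau)$, and order $U$ by decreasing $\bar x_i+\bar e_i$. Say that a bucket of $\Gamma(U)$ is \emph{owned} by its first neighbour in $U$. Let $n_i$ count the buckets of $i$ that $i$ does not own. For a prefix $P$ of the order, \eqref{eq:exp} gives $\sum_{i\in P}n_i=d|P|-|\Gamma(P)|\le\eta d|P|$. Summation by parts yields
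\begin{equation}\label{eq:abel}
\sum_{i\in U}n_i(\bar x_i+\bar e_i)\le\eta d\sum_{i\in U}(\bar x_i+\bar e_i).
\end{equation}

In an owned bucket, the owner's interference comes from non-owners in $U$, from $\x_{U^c}$ and from $\nu$. Let $R$ be the sum of the last two terms in the statement of the lemma. The claim and subadditivity give
\[
\sum_{i\in U}(\delta_2d-n_i)\,w\,\bar e_i
\le\sum_{i\in U}\ \sum_{j:\ i\text{ owns }(j,h_j(i))}\ \sum_{a}\min(Z_i(j,a),\tau)
\le w\sum_{i\in U}n_i\bar x_i+dwR .
\]
Dividing by $dw$ and using \eqref{eq:abel}, we get $(\delta_2-\eta)\cl_\tau(\e_U)\le\eta\cl_\tau(\x_U)+R$.
\end{proof}

Call $U$ \emph{admissible} for $\x$ if $|U|\le2k$ and $U$ contains the $k$ indices retained in $\x_{[k]}$.

\begin{lemma}[Noise]\label{lem:noise}
If $|U|\le2k$, then a set $T\subseteq U^c$ with $|T|\le k$ sends at most $3\eta dk$ edges into $\Gamma(U)$. If $U$ is admissible for $\x$, then for any signs and any $\tau\in(0,\infty]$,
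\[
\cl_{\tau/(dw)}\big((\Phi\x_{U^c})_{\Gamma(U)}\big)\le3\eta\cl_\tau(\x).
\]
\end{lemma}

\begin{proof}
If $T$ sends $J$ edges into $\Gamma(U)$, then $|\Gamma(U\cup T)|\le d|U\cup T|-J$. By \eqref{eq:exp}, $J\le3\eta dk$.

For the second statement, sort $U^c$ by decreasing $|\x_i|$ and cut it into blocks $S_1,S_2,\dots$ of size $k$, the last possibly smaller. Let $S_0$ consist of the indices retained in $\x_{[k]}$. An edge from $i\in S_t$ into $\Gamma(U)$ contributes at most
\[
\min(|\x_i|,\tau)/d\le\cl_\tau(\x_{S_{t-1}})/(kd)
\]
to the left side. So $S_t$ contributes at most $3\eta\cl_\tau(\x_{S_{t-1}})$. Now sum over $t\ge1$.
\end{proof}

Every set of at most $k$ indices lies in an admissible set. With $C_1=8/\delta_2$, the two lemmas therefore give
\begin{equation}\label{eq:plain}
\cl_\tau(\e_S)\le C_1\big(\eta\cl_\tau(\x)+\|\nu\|_1\big)\qquad\text{for all }|S|\le k\text{ and }\tau\in(0,\infty].
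\end{equation}
With $\tau=\infty$ and $\eta=\Theta(\epsilon)$, this is already a weak system with $O(r\epsilon^{-2}k\log(2N/k))$ rows. The next lemma allows $\eta$ to be larger by a factor $\rho\le\sqrt r$, provided the largest entries of $\x$ hold a small share of its mass.

\begin{lemma}[Noise with random signs]\label{lem:sign}
Let $1/\epsilon$ and $\rho$ be positive integers with $\rho^2\le r$ and $\epsilon\rho\le1$. Put $K=k/\epsilon$ and $\eta=\delta_2\epsilon\rho/2$. The signs of the basic matrix with parameters $(k,\eta)$ can be chosen so that, for all $\x$ and $\nu$,
\[
\|\e\|_{(k)}=O\big(\epsilon\|\x\|_1+\epsilon\rho\|\x\|_{(K)}+\|\nu\|_1\big).
\]
The signs are described by $\tO(K)$ bits, and any $Q$ of them can be computed in time $\tO(Q+K)$.
\end{lemma}

\begin{proof}
Fix the maps and labels, and put $F=\rho K$, a multiple of $k$. Consider triples $(U,\xi,\omega)$ in which $|U|\le2k$, the vector $\xi\in\{0,\pm1\}^N$ has at most $F$ nonzero entries, all outside $U$, and $\omega$ assigns $\pm1$ to each of the at most $4kdw$ rows over $\Gamma(U)$. There are at most $e^L$ triples, for an even positive integer
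\[
L=O\big(F\log(2N/k)+kdw\big)=O(\eta dF+kdw)=\tO(K).
\]
Choose the signs $L$-wise independently.

By Lemma~\ref{lem:noise}, the support of $\xi$ sends at most $3\eta dF$ edges into $\Gamma(U)$. Thus $dw\langle\omega,(\Phi\xi)_{\Gamma(U)}\rangle$ is a sum of at most $V=3\eta dFw$ distinct signs with coefficients $\pm1$. Its $L$-th moment is the same as for independent signs, so it is at most $(LV)^{L/2}$. By Markov's inequality, the sum exceeds $e^2\sqrt{LV}$ with probability at most $e^{-2L}$. Fix signs for which this happens for no triple. Maximizing over $\omega$, we obtain
\begin{equation}\label{eq:flat}
\|(\Phi\xi)_{\Gamma(U)}\|_1\le\frac{e^2\sqrt{LV}}{dw}
=O\Big(F\Big(\frac{\eta}{\sqrt w}+\sqrt{\frac{\eta k}{F}}\Big)\Big)=O(\epsilon F),
\end{equation}
since $\eta\le\epsilon\rho\le\epsilon\sqrt w$ and $k/F=\epsilon/\rho$.

Now let $U$ be admissible for $\x$, and put $A=\|\x\|_1+\rho\|\x\|_{(K)}$. Write $\x_{U^c}=(\x_{[K]})_{U^c}+\mathbf f$. Then $\|\mathbf f\|_1\le A$ and $\|\mathbf f\|_\infty\le\|\x\|_{(K)}/K\le A/F$. The polytope $\{\|\cdot\|_\infty\le1,\ \|\cdot\|_1\le F\}$ has vertices with entries in $\{0,\pm1\}$. Hence $\mathbf f$ is $A/F$ times a convex combination of vectors $\xi$ as above, and \eqref{eq:flat} gives $\|(\Phi\mathbf f)_{\Gamma(U)}\|_1=O(\epsilon A)$.

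Lemma~\ref{lem:noise}, applied to $\x_{[K]}$, bounds the contribution of $(\x_{[K]})_{U^c}$ by $3\eta\|\x\|_{(K)}=O(\epsilon A)$. Also $\eta\|\x_U\|_1\le2\eta\|\x\|_{(K)}=O(\epsilon A)$. Lemma~\ref{lem:err} with $\tau=\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
After rescaling $\epsilon$ by a constant, it suffices to achieve error $O(\epsilon\|\x\|_1+\|\nu\|_1)$ with $1/\epsilon$ an integer. If $k/\epsilon^2\ge N$, use the identity matrix and return the measurements. Assume otherwise.

We may also assume that $\lceil\log\log(4/\epsilon)\rceil\le r\le\lceil\log\log4N\rceil$. Indeed, raising $r$ to the lower limit adds $O(1)$ to $r\sqrt\epsilon$, and at the upper limit we already have $k^{2^{-r}}\le2$. Put
\[
\rho=\big\lfloor\min(\sqrt r,\epsilon^{-1/4})\big\rfloor,\qquad K=k/\epsilon,\qquad F=\rho K .
\]
Let $\Phi^{(1)}$ be the basic matrix with parameters $(K,\delta_2/(2\rho))$, and let $\Phi^{(2)}$ be the matrix of Lemma~\ref{lem:sign}. Stack them, each scaled by $1/2$. Undoing this scaling in the decoder only doubles the noise.

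The decoder first runs Algorithm~\ref{alg:est} with $\Phi^{(1)}$ and gets an estimate $\tilde\x$. It subtracts $\Phi^{(2)}\tilde\x_{[F]}$ from the second set of measurements, which leaves noisy measurements of $\z=\x-\tilde\x_{[F]}$. It runs Algorithm~\ref{alg:est} on these to get $\z'$, and returns $\x'=\tilde\x_{[F]}+\z'$.

By \eqref{eq:plain}, $E:=\|\x-\tilde\x\|_{(K)}=O(\|\x\|_1/\rho+\|\nu\|_1)$. Since $\|\x-\tilde\x\|_{(F)}\le\rho E$, both $\|\z\|_1$ and $\|\tilde\x\|_{(F)}$ are at most $\|\x\|_1+\rho E$. Moreover $\z=(\x-\tilde\x)+(\tilde\x-\tilde\x_{[F]})$, and the entries of the second summand have magnitude at most $\|\tilde\x\|_{(F)}/F$. So $\|\z\|_{(K)}\le E+(\|\x\|_1+\rho E)/\rho$, and
\[
\|\z\|_1+\rho\|\z\|_{(K)}\le2\|\x\|_1+3\rho E=O(\|\x\|_1+\rho\|\nu\|_1).
\]
Lemma~\ref{lem:sign} and $\epsilon\rho\le1$ now give $\|\x-\x'\|_{(k)}=\|\z-\z'\|_{(k)}=O(\epsilon\|\x\|_1+\|\nu\|_1)$.

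\emph{Number of measurements.} By \eqref{eq:rows}, the number of rows is
\[
O\Big(\Big(\frac{r\rho^2}{\epsilon}+\frac{r}{\epsilon^2\rho^2}\Big)k\log(2N/k)\Big)
=O\big((r\epsilon^{-3/2}+\epsilon^{-2})\,k\log(2N/k)\big).
\]

\emph{Runtime.} Both matrices have $B=\tO(k/\epsilon)$. Their degrees are $d=\tO(1)$ and $d=\tO(1/\epsilon)$, respectively. As $(1/\epsilon)^{2^{-r}}\le2$, each run of Algorithm~\ref{alg:est} takes time $\tO(\epsilon^{-2}k^{1+2^{-r}})$. Theorem~\ref{thm:id}(c) and Lemma~\ref{lem:sign} give the stated description length and multiplication time. In particular, the subtraction takes time $\tO(F/\epsilon)=\tO(k/\epsilon^2)$.
\end{proof}

\section{Identification of Heavy Hitters}\label{sec:id}

This section proves Theorem~\ref{thm:id}. We first recover the names at the roots of the trees, and then recover indices from those names.

\subsection{Tree Encoding}

\paragraph{Parameters.}
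Let $\gamma\le1/12$ be a small absolute constant, fixed in Lemma~\ref{lem:group}, and let $\Delta,p_0$ be the constants belonging to \eqref{eq:mix}. Put $n=\lceil\ln(eN/k)\rceil$. Let $B$ be the least power of two with $B\ge33k/\eta$, and let $\lambda$ be the largest power of two with $\lambda\le\min(n,\log B)$. We use $q=\lceil12/\eta\rceil$ \emph{groups} of $p$ trees each, where
\[
p=\begin{cases}1&\text{if }n\le\log B\quad\text{(the short case)},\\
p_0\lceil n/\lambda\rceil&\text{if }n>\log B\quad\text{(the long case)}.\end{cases}
\]
In both cases $n/2\le p\lambda=O(n)$, so $d=qp\lambda$ satisfies $6n/\eta\le d=O(n/\eta)$. By Lemma~\ref{lem:exp}, we can fix the butterflies so that part (a) holds.

Put $t_0=\max(1,\lambda/2^{r+1})$ and $\Lambda=B^{1+2^{-r}}$. Call a node \emph{active} if $t_v\ge t_0$. There are at most $r+2$ active levels. Since $\lambda\le\log B$, a node on the lowest active level has $B4^{t_0-1}\le\Lambda$ possible names.

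\paragraph{Encoding.}
Each index $i$ has a \emph{message} at each active node $v$. If $v$ is not a root, the message is the remainder $\msg_v(i)$. In the short case the same is true at a root, where the remainder has $O(n)=O(\lambda)$ bits.

In the long case, identify the roots in each group with the vertices of a graph $H$ satisfying \eqref{eq:mix}. Here $\log N\le\log(N/k)+\log B=O(n)$. Pad the binary expansion of $i$ to a multiple of $p$ bits, and cut $\Enc(i)$ into $p$ equal blocks of $O(\lambda)$ bits. The message at root $v$ consists of the $v$-th block and the \emph{pointers} $\alpha_{v'}(i)$, one for each neighbour $v'$ of $v$ in $H$. A pointer has at most $4\lambda$ bits, because $\log B<2\lambda$.

In all cases the message at $v$ can be padded to $c_1t_v$ bits, for an absolute integer $c_1$. Apply $\Enc$ to it, and give $c_0c_1$ bits of the codeword to each leaf below $v$. The label $\ell_j(i)$ is the concatenation of the shares given to leaf $j$, so it has $O(r)$ bits. There are fewer than $2d$ butterflies, and part (c) follows.

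\paragraph{Decoding.}
For an active node $v$ and a string $\alpha\in\{0,1\}^{b_v}$, define $\Read(v,\alpha)$ as follows. Treat $\alpha$ as a name at $v$, and apply the butterflies below $v$ to obtain an element of $[B]$ at each leaf $j$ of the subtree. Look it up in $T_j$ and extract the share belonging to $v$. Decode the concatenated shares to a message.

Start from every node $v$ with $t_v=t_0$ and every $\alpha\in\{0,1\}^{b_v}$. While $v$ is not a root, make the replacement
\[
(v,\alpha)\ \longleftarrow\ \big(\mathrm{parent}(v),\ \pi_v^{-1}(\alpha,\Read(v,\alpha))\big).
\]
On reaching the root, store the \emph{record} $(v,\alpha)$ with the message $\Read(v,\alpha)$. Duplicates are removed. A tree yields at most $\lambda\Lambda$ records. We work level by level and process all strings at a node as one batch. Since $\Lambda\ge k$, this takes time $\tO(\Lambda)$ per tree.

\paragraph{Guarantee.}
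Fix an index $i$, and call leaf $j$ \emph{bad} if $T_j(h_j(i))\ne\ell_j(i)$.

\begin{lemma}[One tree]\label{lem:tree}
If at most a $\delta$ fraction of the leaves of the tree with root $v$ are bad, then $(v,\alpha_v(i))$ is a record, and it is stored with the message of $i$ at $v$.
\end{lemma}

\begin{proof}
Descend from the root to the lowest active level, always moving to a child with no more bad leaves than its sibling. At each node $u$ on this path, at most a $\delta$ fraction of the leaves are bad. The shares have equal length, so $\Read(u,\alpha_u(i))$ is the message of $i$ at $u$. The decoder tries the correct name at the last node of the path. From there, each replacement produces the correct name at the parent.
\end{proof}

\subsection{From root names to indices}

\begin{lemma}[One group]\label{lem:group}
From the records of a group, one can compute in time $\tO(\Lambda)$ a list of $\tO(\Lambda)$ indices. It contains every $i$ for which at most a $\gamma\delta$ fraction of the leaves of the group are bad.
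\end{lemma}

\begin{proof}
In the short case, compute $\pi_v^{-1}(\alpha,\msg)$ for each record $(v,\alpha)$ with message $\msg$, and list the results that are valid indices. Lemma~\ref{lem:tree} proves the statement.

In the long case, form a graph $\mathcal G$ on the records. Join $(v,\alpha)$ and $(v',\alpha')$ if $vv'$ is an edge of $H$, the first record's pointer for $v'$ is $\alpha'$, and the second record's pointer for $v$ is $\alpha$. A record at $v$ has at most one neighbour at each root adjacent to $v$, so degrees are at most $\Delta$.

Put $D=2\lceil\log_{7/6}p\rceil$. For every record, apply Theorem~\ref{thm:cluster} to the subgraph induced on the ball of radius $D$ around it, with the value $\zeta=O(\gamma)$ found in Step~2 below. From each returned set, delete the vertices of degree less than $3\Delta/4$ in that subgraph. Then form a word by taking, for each root $v$, the block of some remaining record at $v$, or zeros if there is none. Decode this word, and list the result if it is a valid index.

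The graph $\mathcal G$ has $\tO(\Lambda)$ vertices and can be built by sorting. A ball has at most $\Delta^{D+1}=\poly(\log N)$ vertices. This gives the bounds on time and list size. Now fix $i$ as in the statement. By Markov's inequality, the set $Z$ of roots whose trees violate the hypothesis of Lemma~\ref{lem:tree} has size at most $\gamma p$. The constants hidden below do not depend on $\gamma$ or $\Delta$.

\textbf{Step 1: most records of $i$ lie in one ball.}
Start with $X=Z$, and repeatedly add any vertex of $H$ with more than $\Delta/4$ neighbours in $X$. Suppose that $Z\ne\emptyset$ and $X$ reaches size $2|Z|$. At that point $E(X,X)>\Delta|X|/4$, whereas \eqref{eq:mix} gives $E(X,X)\le3\gamma\Delta|X|\le\Delta|X|/4$. This is impossible, so the process stops with $|X|\le2\gamma p$.

Let $G$ be the complement of $X$. Each vertex of $G$ has at least $3\Delta/4$ neighbours in $G$. For $A\subseteq G$ with $|A|\le p/2$, \eqref{eq:mix} gives
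\[
E(A,G\setminus A)\ge(3/4-1/2-\gamma)\Delta|A|\ge\Delta|A|/6 .
\]
Hence a ball in $H[G]$ grows by a factor of at least $7/6$ per step until it has more than $p/2$ vertices, and $H[G]$ has diameter at most $D$. By Lemma~\ref{lem:tree}, the set $W=\{(v,\alpha_v(i)):v\in G\}$ induces a copy of $H[G]$ in $\mathcal G$. It therefore lies in the ball around any of its members. We work in one such ball.

\textbf{Step 2: $W$ is a spectral cluster.}
An edge leaving $W$ must end at a record whose root is in $X$, and distinct such edges lie over distinct edges of $H$. So there are at most $2\gamma\Delta p$ of them. For $A\subseteq W$, put $f=|A|/p$. Then
\[
(f-2\gamma)\Delta p\le\vol(A)\le f\Delta p .
\]
In particular, $(1-4\gamma)\Delta p\le\vol(W)\le\Delta p$ and $\vol(A)/\vol(W)=f\pm O(\gamma)$. Since $|W\setminus A|\ge(1-f-2\gamma)p$, \eqref{eq:mix} gives $E(A,W\setminus A)\ge(f(1-f)-3\gamma)\Delta p$. Thus $W$ is a $\zeta$-spectral cluster with $\zeta=O(\gamma)$.

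\textbf{Step 3: decoding.}
For small enough $\gamma$, Theorem~\ref{thm:cluster} applies and returns a set $U$ with $\vol(U\triangle W)=O(\gamma)\Delta p$. The deletion of low-degree vertices removes nothing from $W$. Afterwards, every vertex of $U\triangle W$ has degree at least $3\Delta/4$, so $|U\triangle W|=O(\gamma)p$. The word formed from $U$ therefore agrees with $\Enc(i)$ outside $O(\gamma)p$ blocks. Fix $\gamma$ so that this is at most $\delta p$. Then the word decodes to $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Parts (a) and (c) were shown above. For (b), put $\delta_1=\gamma\delta/2$ and output the indices listed by at least half of the $q$ groups. There are $\tO(\Lambda)$ such indices, and the total time is $\tO(q\Lambda)\le\tO(d\Lambda)$. If $i$ has at most $\delta_1d$ bad leaves, then at least half of the groups satisfy the hypothesis of Lemma~\ref{lem:group}, so $i$ is output.
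\end{proof}

\section{Toplevel System}\label{sec:top}

Iterating the weak system reduces the error geometrically. To make the number of iterations independent of the size of the entries of $\x$, we begin with a rough approximation.

As before, assume $r\le\lceil\log\log4N\rceil$. Let $\Phi^{\mathrm R}$ be the basic matrix with parameters $(k,\eta_0)$, where $\eta_0=1/(12C_1)$. Let $\Phi^{\mathrm W}$ be the matrix of a $(k,\epsilon/12)$-weak system from Theorem~\ref{thm:weak}. The matrix $\Phi$ stacks these two, each scaled by $1/2$. After rescaling, the decoder holds $\y^{\mathrm R}=\Phi^{\mathrm R}\x+\nu^{\mathrm R}$ and $\y^{\mathrm W}=\Phi^{\mathrm W}\x+\nu^{\mathrm W}$, where $\|\nu^{\mathrm R}\|_1+\|\nu^{\mathrm W}\|_1=2\|\nu\|_1$.

\begin{algo}[Toplevel system]\label{alg:top}
Start with $\widehat\x=0$ and $s=k$.
\begin{enumerate}
\item While $s\ge1$: run Algorithm~\ref{alg:est} on $\y^{\mathrm R}-\Phi^{\mathrm R}\widehat\x$ to get $\z'$, then set $\widehat\x\leftarrow\widehat\x+\z'_{[s]}$ and $s\leftarrow\lfloor s/2\rfloor$.
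\item Repeat $O(\log2k)$ times: run the weak system on $\y^{\mathrm W}-\Phi^{\mathrm W}\widehat\x$ to get $\z'$, then set $\widehat\x\leftarrow(\widehat\x+\z')_{[k]}$.
\end{enumerate}
\end{algo}

\begin{lemma}[Halving]\label{lem:half}
Let $1\le s\le k$, and let $\z'$ be the output of Algorithm~\ref{alg:est} on $\Phi^{\mathrm R}\z+\nu^{\mathrm R}$. Then
\[
\sigma_{\lfloor s/2\rfloor}(\z-\z'_{[s]})\le(5/\eta_0)\big(\sigma_s(\z)+\|\nu^{\mathrm R}\|_1\big).
\]
\end{lemma}

\begin{proof}
Take any $\tau>(\sigma_s(\z)+\|\nu^{\mathrm R}\|_1)/(\eta_0s)$. Then $\cl_\tau(\z)\le s\tau+\sigma_s(\z)\le2s\tau$. By \eqref{eq:plain}, every set $S$ with $|S|\le s$ satisfies
\[
\cl_\tau((\z-\z')_S)\le3C_1\eta_0s\tau=s\tau/4 .
\]
Hence $J=\{i:|\z_i-\z'_i|>\tau\}$ has at most $s/4$ elements.

Let $P$ and $P'$ be the sets of $s$ indices retained in $\z_{[s]}$ and $\z'_{[s]}$. Pair the elements of $P\setminus P'$ with those of $P'\setminus P$. If neither member of a pair $(i,i')$ is in $J$, then
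\[
|\z_i|\le|\z'_i|+\tau\le|\z'_{i'}|+\tau\le|\z_{i'}|+2\tau .
\]
Discard the elements of $J$ and their partners, which are at most $2|J|\le\lfloor s/2\rfloor$ indices. The remaining mass of $\z-\z'_{[s]}$ is at most $s\tau$ on $P'$, at most $\sigma_s(\z)+2s\tau$ on $P\setminus P'$, and at most $\sigma_s(\z)$ elsewhere. The total is at most $5s\tau$. Let $\tau$ decrease to its lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 of Algorithm~\ref{alg:top} has $\lfloor\log k\rfloor+1$ iterations and ends with $s=0$. Apply Lemma~\ref{lem:half} in each of them with $\z=\x-\widehat\x$. Since $\sigma_0$ is the $\ell_1$ norm, Step~1 ends with a $2k$-sparse vector whose error is
\[
E_0=\|\x-\widehat\x\|_1\le(2k)^{O(1)}\big(\sigma_k(\x)+\|\nu\|_1\big).
\]

For Step~2 we need a standard fact about truncation. Let $\mathbf a$ be any vector and $\e=\x-\mathbf a$. Let $P$ and $P'$ be the sets of $k$ indices retained in $\x_{[k]}$ and $\mathbf a_{[k]}$. Since $\|\mathbf a_{P\setminus P'}\|_1\le\|\mathbf a_{P'\setminus P}\|_1$,
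\[
\|\x-\mathbf a_{[k]}\|_1=\|\e_{P'}\|_1+\sigma_k(\x)+\|\x_{P\setminus P'}\|_1-\|\x_{P'\setminus P}\|_1
\le\sigma_k(\x)+3\|\e\|_{(k)} .
\]
Use this with $\mathbf a=\widehat\x+\z'$, and use the weak guarantee for the vector $\x-\widehat\x$. The error $E_t$ after $t$ iterations of Step~2 satisfies
\[
E_{t+1}\le\sigma_k(\x)+\tfrac{\epsilon}{4}E_t+6C\|\nu\|_1 .
\]
As $1/(1-\epsilon/4)\le1+\epsilon/3$, it follows that
\[
E_t\le(1+\epsilon/3)\big(\sigma_k(\x)+6C\|\nu\|_1\big)+(\epsilon/4)^tE_0 .
\]
For a suitable $t=O(\log2k)$, the last term is at most $\frac\epsilon2(\sigma_k(\x)+\|\nu\|_1)$. This is the claimed error bound.

By \eqref{eq:rows}, $\Phi^{\mathrm R}$ has $O(rk\log(2N/k))$ rows, which is within the bound for $\Phi^{\mathrm W}$. Its description has $\tO(k)$ bits. Each of the $O(\log2k)$ iterations applies a matrix to a $2k$-sparse vector, calls one decoder and sorts the result. By Theorems~\ref{thm:id} and~\ref{thm:weak}, the total time is $\tO(\epsilon^{-2}k^{1+2^{-r}})$.
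\end{proof}

\section{Discussions and Open Problems}\label{sec:disc}

\subsection{Heavy hitters}

Li and Nakos \cite[Theorem 1]{LN18} obtain the error bound below with $O(\epsilon^{-2}\log N\log^*(1/\epsilon))$ measurements and time $\tO(\epsilon^{-6})$. Our results improve both quantities.

\begin{corollary}
For $0<\epsilon\le1$, there is a matrix with $O(\epsilon^{-2}\log N)$ rows such that, for every $\x$, one can compute from $\Phi\x$ in time $\tO(\epsilon^{-3})$ a vector $\widehat\x$ with $\|\x-\widehat\x\|_\infty\le\epsilon\,\sigma_{\lceil\epsilon^{-2}\rceil}(\x)$.
\end{corollary}

\begin{proof}
Let $k=\lceil\epsilon^{-2}\rceil$. If $k>N$, use the identity. Otherwise Theorem~\ref{thm:main}, with accuracy $1$ and $r=1$, gives in time $\tO(k^{3/2})$ a $k$-sparse vector $\mathbf a$ with $\|\x-\mathbf a\|_1\le2\sigma_k(\x)$. Apply a $(1,\epsilon/2)$-weak system with $r=1$ to $\x-\mathbf a$, and add its output to $\mathbf a$. Subtracting the measurements of $\mathbf a$ takes time $\tO(k/\epsilon)$.
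\end{proof}

\subsection{Open Problems}

\paragraph{The last factor for large $\epsilon$.}
For constant $\epsilon$, time $\tO(k)$ costs us $O(k\log(N/k)\log\log k)$ measurements, because every level of a tree needs its own share of each label. We do not know whether this factor can be removed.

\paragraph{Mixed norms.}
The $\ell_2/\ell_1$ problem posed in \cite{GLPS17} is not addressed here. Our estimates control the $\ell_1$ norm of the error on $k$ coordinates, whereas that problem requires control of its $\ell_2$ norm.

\appendix
\section{Proof of Lemma~\ref{lem:exp}}

We first show that a truncated butterfly creates few collisions. Inequality \eqref{eq:neg} below is a form of the negative correlation familiar from symmetric exclusion processes \cite{Lig85}. We prove it directly.

\begin{lemma}\label{lem:mgf}
Let $\pi$ be a $\kappa$-wise random butterfly on $\{0,1\}^b$, and let $S$ be a fixed set of $s\le\kappa$ strings. Let $M\le2^b$ be a power of two. Let $c$ be $s$ minus the number of distinct prefixes of length $\log M$ in $\pi(S)$. If $\theta\ge1$ and $\theta s\le M$, then $\mathbb E\,\theta^c\le\exp(\theta s^2/M)$.
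\end{lemma}

\begin{proof}
On $S$, each layer reads its function at no more than $\kappa$ points, and these points are determined by the earlier layers. We may therefore assume that the functions $f_l$ are fully random. Put $\phi=s/2^b$. We show by induction on $b$ that
\begin{equation}\label{eq:neg}
\Pr\{A\subseteq\pi(S)\}\le\phi^{|A|}\qquad\text{for every }A\subseteq\{0,1\}^b,
\end{equation}
with the convention $0^0=1$. The case $b=0$ is trivial.

The first $b-1$ layers act as independent butterflies on the two halves of the cube determined by the last bit. Let $\phi_0,\phi_1$ be the densities of $S$ in these halves. Let $a_0,a_1$ count the points in each half of the preimage of $A$ under the last layer. Conditioned on that layer, the induction hypothesis bounds the probability by $\phi_0^{a_0}\phi_1^{a_1}$. The last layer swaps disjoint pairs independently, so the expectation of this bound factors over the pairs. A pair containing one point of $A$ contributes $(\phi_0+\phi_1)/2=\phi$. A pair containing two contributes $\phi_0\phi_1\le\phi^2$. This proves \eqref{eq:neg}.

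Now let $P$ range over the $M$ classes of strings with a common prefix. Then $c=\sum_P\max(|P\cap\pi(S)|-1,0)$, so
\[
\theta^c\le\prod_P\Big(1+\sum_{A\subseteq P,\ |A|\ge2}\theta^{|A|-1}\,\mathbf 1\{A\subseteq\pi(S)\}\Big).
\]
Expand the product, and apply \eqref{eq:neg} to the union of the disjoint sets in each term. Using $|P|\phi=s/M$ and $\theta s/M\le1$, we get
\[
\mathbb E\,\theta^c\le\Big(1+\sum_{t\ge2}\frac{\theta^{t-1}(s/M)^t}{t!}\Big)^M
\le\big(1+\theta s^2/M^2\big)^M\le\exp(\theta s^2/M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Fix $S\subseteq[N]$ of size $s$, where $1\le s\le3k$. Let $c_v=|\alpha_{\mathrm{parent}(v)}(S)|-|\alpha_v(S)|$ be the number of names lost at $v$. Telescoping along the path to each leaf gives
\[
X:=ds-|\Gamma(S)|=\sum_vt_vc_v .
\]
Put $\mu=1+\lambda^{-1}\ln(3k/s)\ge1$, $\theta_v=e^{\mu t_v}$ and $M_v=2^{b_v}=B4^{t_v-1}$. Since $t_v\le\lambda$, we have $\theta_v\le e^{t_v}\cdot3k/s$. Therefore
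\[
\frac{\theta_vs}{M_v}\le\frac{3k\,e^{t_v}}{B\,4^{t_v-1}}\le\frac{3ek}{B}\le\frac\eta4 .
\]

Reveal the butterflies one at a time, parents before children. When $\pi_v$ is revealed, its input $\alpha_{\mathrm{parent}(v)}(S)$ is a fixed set of at most $s$ strings. By Lemma~\ref{lem:mgf}, the conditional expectation of $\theta_v^{c_v}$ is at most $e^{\eta s/4}$. There are fewer than $2d$ nodes, so $\mathbb E\,e^{\mu X}\le e^{\eta ds/2}$. Markov's inequality gives
\[
\Pr\{X>\eta ds\}\le e^{-\mu\eta ds+\eta ds/2}\le e^{-\mu\eta ds/2}.
\]

Because $\eta d\ge6n$ and $\lambda\le n$,
\[
\mu\eta d\ge6\big(n+\ln(3k/s)\big)\ge6\ln(eN/s).
\]
So $S$ violates \eqref{eq:exp} with probability at most $(eN/s)^{-3s}$. There are at most $(eN/s)^s$ sets of size $s$, and $s\le N$. The total failure probability is thus at most $\sum_{s\ge1}e^{-2s}<1/6$.
\end{proof}

\end{document}
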